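\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}{\noindent{\bf Proof:}\ }{\ \rule{1mm}{2mm}\medskip}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Rot}{\mathcal{R}}
\newcommand{\Her}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}

\title{Completely transitive binary codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A code is completely transitive if, for every $i$, its automorphism group is transitive on the vectors at distance $i$ from the code. We complete the classification of binary completely transitive codes with minimum distance at least 5, which solves a problem of Hawtin and Praeger. Up to equivalence these are the repetition codes, one infinite series defined by Hermitian forms over $F_4$, and thirteen further codes of length at most 24. Exactly five of them are nonlinear. We also prove that every completely transitive binary perfect code is linear.

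\medskip
\noindent{\it Keywords:} completely transitive code, perfect code, group of rotations, kernel, 2-homogeneous group

\noindent{\it MSC:} 94B25, 20B25, 05E18
\end{abstract}

\section{Introduction}

Let $F_2^n$ be the space of binary vectors of length $n$ with the Hamming distance. We identify a vector with its support, and write $e_i$ for the unit vectors and $\one$ for the all-one vector. A {\it code} is a subset $C$ of $F_2^n$ with at least two elements. We always assume that $0\in C$. Let $\delta$ be the minimum distance of $C$, and let $C_i$ be the set of vectors at distance $i$ from $C$. The largest $i$ with $C_i\neq\emptyset$ is the {\it covering radius} $\rho$. A code is {\it perfect} if the balls of radius 1 around its codewords partition $F_2^n$. The code $\{0,\one\}$ is the {\it repetition code}.

Every isometry of $F_2^n$ has the form
$$(x,\pi):y\mapsto x+\pi(y),$$
where $x$ is a vector and $\pi$ is a permutation of the coordinates. Two codes are {\it equivalent} if an isometry takes one to the other. The isometries preserving $C$ form the group $\Aut(C)$. The code is {\it completely transitive} if the orbits of $\Aut(C)$ on $F_2^n$ are $C_0,C_1,\ldots,C_\rho$.

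Sol\'e \cite{Sole} introduced this notion for linear codes, and Giudici and Praeger \cite{GiP} extended it to arbitrary codes. It is the counterpart for codes of distance-transitivity of graphs, and it implies complete regularity. Borges, Rif\`a and Zinoviev \cite{BRZ} proved that a linear binary completely transitive code, other than a repetition code, corrects at most three errors. Gillespie and Praeger showed that the Hadamard codes of lengths 11 and 12 \cite{GP1} and the Nordstrom--Robinson codes \cite{GP2} are completely transitive, while the longer Preparata codes are not.

If $\delta\geq5$, then $\Aut(C)$ induces a 2-homogeneous group on the coordinates. Starting from this fact, Hawtin and Praeger \cite{HP1} described the minimal codes that can occur. Bailey and Hawtin \cite{BH} then classified the completely transitive codes for which the induced group is not affine, linear or symplectic. These three infinite families of groups were left open. Completing the classification is Problem 5.5.26 in the survey \cite{HP2}.

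The aim of this paper is to solve that problem. We show that the only binary completely transitive codes with $\delta\geq 5$ and length greater than 24 are the repetition codes and the Hermitian codes of length $(4^d-1)/3$. We also give the full list for smaller lengths. In addition we prove that a completely transitive perfect code is a Hamming code. This contrasts with extended perfect codes, among which there are nonlinear codes whose group is transitive on $C_0$ and on $C_1$ \cite{MS2}.

We use the group of rotations and the kernel as in the work of Mogilnykh and Solov'eva \cite{MS} on transitive nonpropelinear perfect codes. They refute a global hypothesis on $\Aut(C)$, the existence of a regular subgroup, at a single codeword $x$. The hypothesis requires a permutation of a special kind in the set $\Rot_x(C)=\{\pi:(x,\pi)\in\Aut(C)\}$, and there is none. They control these sets as cosets of the symmetry group inside the group of rotations, which preserves the kernel, and they use short words of the kernel as invariants. Part of our argument resembles theirs, for a different hypothesis. Complete transitivity forces the existence of codewords of a special shape, and comparing rotations with symmetries then produces a forbidden short word. The Mollard construction, which is the other ingredient of \cite{MS}, is not needed here. The proofs depend on the classification of finite simple groups, but involve no computer calculation.

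The paper is organized as follows. Section 2 contains the examples, the basic properties of automorphisms and the results that we quote. Three exceptional lengths are treated in Section 3. In Section 4 we describe the codewords that obstruct complete transitivity, and in Section 5 we apply them to the three families of groups. The main results are in Section 6.

\section{Preliminaries and notations}

\subsection{Hermitian codes}

Let $d\geq3$ and take the points of $\PG(d-1,4)$ as coordinates. Represent a point by a column vector $p$, and let $p^*$ be its conjugate transpose. Every nonzero element of $F_4$ has norm 1, so the Hermitian matrix $pp^*$ depends only on the point. The {\it Hermitian code} is
$$\Her_d=\Big\{x:\ \sum_{p\in x}pp^*=0\Big\}.$$
Its coset graph is the Hermitian forms graph \cite[Section 9.5]{BCN}. The code is well known, and we include proofs of the properties that we need.

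\begin{lemma}\label{herm}
\begin{enumerate}
\item A vector belongs to $\Her_d$ if and only if it has an even number of points outside every hyperplane.
\item The code $\Her_d$ is completely transitive. It has codimension $d^2$, minimum distance 5 and covering radius $d$.
\item The code $\Her_d$ is spanned by its words of weight at most 7.
\end{enumerate}
\end{lemma}
\begin{proof}
1. Let $M=\sum_{p\in x}pp^*$ and let $\varphi$ be a nonzero row vector. Then $\varphi M\varphi^*$ is the parity of the number of points of $x$ outside the hyperplane $\ker\varphi$. A Hermitian matrix with $\varphi M\varphi^*=0$ for all $\varphi$ is zero.

2. The group $\mathrm{GL}_d(4)$ is transitive on the Hermitian matrices of each rank $i$. Hence such a matrix is a sum of $i$, and of no fewer, matrices $pp^*$. So the cosets of $\Her_d$ correspond to the Hermitian matrices, and the minimum weight of a coset is the rank of its matrix. This gives everything except the minimum distance.

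Lines are codewords by the first statement. The five matrices of a line span a space of dimension 4, so they satisfy no other relation. There are no words of weight 1 or 2. A word of weight 3 or 4 would express the rank 2 matrix $pp^*+p'p'^*$ as a sum of at most two other matrices of rank 1. Comparing column spaces, we see that this word would lie in a line, which is impossible.

3. Let $M$ be the span of the words of weight at most 7. A vector $p$ with at least three nonzero entries can be written as $u+v+w$, with nonzero summands having disjoint supports. The seven points $u,v,w,u+v,u+w,v+w,p$ form a codeword. By induction, $F_2^n/M$ is spanned by the points with at most two nonzero entries. Each coordinate line gives a relation among these points. So $\dim F_2^n/M\leq d+2\binom d2=d^2$, and $M=\Her_d$.
\end{proof}

The lines of $\PG(2,4)$ span a subcode $L$ of index 4 in $\Her_3$. Its three nontrivial cosets in $\Her_3$ contain the three classes of hyperovals, and $\PGL_3(4)$ permutes them transitively \cite{AK}. Hence a union of $j$ cosets of $L$ in $\Her_3$ is unique up to equivalence. We denote it by $L_j$.

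Table \ref{tab} lists the examples. The complete transitivity of those of length at most 24 is known \cite{BH,GP1,GP2}.

\begin{table}[ht]
\caption{Binary completely transitive codes with $\delta\geq5$, other than repetition codes}\label{tab}
\begin{center}
\begin{tabular}{|l|c|c|c|c|c|}
\hline
Code & $n$ & $|C|$ & $\delta$ & $\rho$ & Linear\\
\hline
Hermitian code $\Her_d$, $d\geq3$ & $(4^d-1)/3$ & $2^{n-d^2}$ & 5 & $d$ & yes\\
\hline
Punctured Hadamard code & 11 & 24 & 5 & 3 & no\\
Hadamard code & 12 & 24 & 6 & 4 & no\\
Punctured Nordstrom--Robinson code & 15 & $2^8$ & 5 & 3 & no\\
Nordstrom--Robinson code & 16 & $2^8$ & 6 & 4 & no\\
$L_1$ & 21 & $2^{10}$ & 5 & 6 & yes\\
$L_2$ & 21 & $2^{11}$ & 5 & 6 & yes\\
$L_3$ & 21 & $3\cdot2^{10}$ & 5 & 6 & no\\
Punctured Golay code & 22 & $2^{12}$ & 6 & 3 & yes\\
Even half of the punctured Golay code & 22 & $2^{11}$ & 6 & 7 & yes\\
Shortened Golay code & 22 & $2^{11}$ & 7 & 6 & yes\\
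Golay code & 23 & $2^{12}$ & 7 & 3 & yes\\
Even half of the Golay code & 23 & $2^{11}$ & 8 & 7 & yes\\
Extended Golay code & 24 & $2^{12}$ & 8 & 4 & yes\\
\hline
\end{tabular}
\end{center}
\end{table}

\subsection{Automorphism group of a completely transitive code}

We follow the terminology of \cite{BMRS,MS}. The {\it kernel}, the {\it symmetry group} and the {\it group of rotations} of $C$ are
$$K=\Ker(C)=\{x:x+C=C\},\qquad S=\Sym(C)=\Rot_0(C),\qquad R=\Rot(C)=\bigcup_{x\in C}\Rot_x(C).$$
Each nonempty set $\Rot_x(C)$ is a coset of $S$, and
$$S\leq R\leq\Sym(K).$$
The translations in $\Aut(C)$ are those by $K$, and the quotient by them is $R$. Therefore $R$ acts by affine maps on $V=F_2^n/K$: a permutation $\pi\in\Rot_x(C)$ sends $y+K$ to $x+\pi(y)+K$. The stabilizer of the zero coset is $S$.

From now on $C$ is completely transitive. The orbits of $R$ on $V$ are the sets $C_i/K$, so
\begin{equation}\label{count}
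|R:S|=|C|/|K|,\qquad |V|\leq(\rho+1)|R|.
\end{equation}
In particular, $C$ is linear if and only if $R=S$. We write $E$ for the code of all vectors of even weight.

\begin{lemma}\label{normal}
If a normal subgroup $N$ of $R$ is contained in $S$, then $x+\sigma(x)\in K$ for all $\sigma\in N$ and all $x$ in the linear span of $C$.
\end{lemma}
\begin{proof}
The group $N$ fixes the zero coset. Being normal in $R$, it fixes every point of the orbit $C/K$. Since $N\leq S$, its action on $V$ is linear.
\end{proof}

The next lemma is a version for codes of the familiar description of imprimitive distance-transitive graphs \cite[Chapter 4]{BCN}.

\begin{lemma}\label{inter}
Let $H\neq C$ be a linear code with minimum distance at least 3 such that $C\subset H$ and $R\leq\Sym(H)$. Then $H=C\cup C_\rho$, and the covering radius of $H$ is $\lfloor\rho/2\rfloor$.
\end{lemma}
\begin{proof}
The code $H$ is invariant under $\Aut(C)$, so it is a union of sets $C_i$. Suppose that $C_i\subset H$ with $0<i<\rho$. A vector of $C_{i+1}$ has at least $i+1\geq2$ neighbors in $C_i$, and any two of them are at distance 2. This contradiction proves that $H=C\cup C_\rho$.

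By transitivity, every vector of $C_i$ with $i<\rho$ has a neighbor in $C_{i+1}$. So a vector of $C_i$ is at distance $\min(i,\rho-i)$ from $H$.
\end{proof}

The codewords of weight $\delta$ will be called {\it blocks}. The following facts are standard.

\begin{lemma}\label{design}
Let $5\leq\delta<n$.
\begin{enumerate}
\item The group $S$ is 2-homogeneous. If $\delta\geq7$, it is 3-homogeneous.
\item If $\delta=5$, the blocks form a $2$-$(n,5,\lambda)$ design with $\lambda\leq(n-2)/3$. If $\delta=2e$, they form an $e$-$(n,2e,\lambda)$ design with $\lambda\leq(n-e)/e$.
\item We have $n\geq11$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $2i<\delta$, then 0 is the only codeword nearest to a vector of weight $i$. So an automorphism taking one such vector to another lies in $S$. This proves the first statement and shows that the blocks form a 2-design.

If $\delta=2e$, all vectors of weight $e$ belong to $C_e$, so they have equally many nearest codewords. These codewords are 0 and the blocks containing the vector. The bounds on $\lambda$ hold because two blocks share at most 2 points when $\delta=5$, and at most $e$ points when $\delta=2e$.

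By Fisher's inequality there are at least $n$ blocks. Their mutual distances are at least 6, and the Plotkin bound excludes $n\leq10$.
\end{proof}

\subsection{Doubly homogeneous groups}

A 2-homogeneous group is {\it affine} if its socle is elementary abelian, {\it linear} if its socle is $\PSL_d(q)$, and {\it symplectic} if it is $\Sp_{2d}(2)$ with $d\geq3$. The following statement is part of the classification of 2-homogeneous groups \cite{Cam,Kan} and of the inclusions between primitive groups \cite{LPS,Pra}.

\begin{proposition}\label{groups}
Let $S\leq R$ be 2-homogeneous groups of degree $n\geq11$, where $R$ is affine, linear or symplectic with socle $N$. Then one of the following holds.
\begin{enumerate}
\item $n\in\{11,15,28\}$ and $R$ is not 3-homogeneous.
\item $N\leq S$, and $N$ is the translation group of $F_p^d$, or $\PSL_d(q)$ on the points of $\PG(d-1,q)$, or $\Sp_{2d}(2)$ on the quadratic forms of one type that polarize to the symplectic form.
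\end{enumerate}
\end{proposition}

The first case accounts for $\PSL_2(11)$ of degree 11, for $A_7<\PSL_4(2)$, and for $\mathrm{P\Gamma L}_2(8)$ and $\Sp_6(2)$ of degree 28. For the other types of groups we quote the theorem of Bailey and Hawtin.

\begin{proposition}[\cite{BH}]\label{BH}
Let $C$ be a completely transitive code with $5\leq\delta<n$. If $R$ is not affine, linear or symplectic, then $C$ is equivalent to a code of length at most 24 from Table \ref{tab}.
\end{proposition}

In Sections 3--5 we assume that $5\leq\delta<n$, and hence that $n\geq11$.

\section{Completely transitive codes of lengths 11, 15 and 28}

Gillespie and Praeger \cite{GP1,GP2} proved that a binary completely regular code with $(n,\delta)$ equal to $(11,5)$, $(15,5)$ or $(16,6)$ is equivalent to the code with these parameters in Table \ref{tab}.

\begin{proposition}\label{small}
If $n\in\{11,15,28\}$ and $R$ is not 3-homogeneous, then $C$ is equivalent to the punctured Hadamard code or to the punctured Nordstrom--Robinson code.
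\end{proposition}
\begin{proof}
By Lemma \ref{design} we have $\delta\leq6$. If $\delta=6$, there are $\lambda\binom n3/20$ blocks, and $\lambda\binom{n-1}2/10$ of them pass through a given point. For $n=11,15,28$ this makes $\lambda$ divisible by $4,20,10$ respectively, contrary to $\lambda\leq(n-3)/3$.

If $\delta=5$ and $n=28$, the corresponding numbers are $189\lambda/5$ and $27\lambda/4$. So 20 divides $\lambda$, although $\lambda\leq8$. The two remaining cases are covered by \cite{GP1,GP2}.
\end{proof}

\section{Codewords that obstruct complete transitivity}

In \cite{MS} a regular subgroup forces a particular permutation into one of the sets $\Rot_x(C)$. The first statement below is the corresponding consequence of complete transitivity. The second statement will show that the required codeword cannot exist.

\begin{lemma}\label{local}
\begin{enumerate}
\item Let $\delta=6$, and let $X$ and $Y$ be triples of coordinates from different orbits of $R$. Then there are a block $x$ and a permutation $\pi\in\Rot_x(C)$ such that $x$ is the disjoint union of $\pi(X)$ and $Y$.
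\item If $x\in C$, and $\sigma\in S$ maps all but at most two points of $x$ into $x$, then $\sigma(x)=x$.
\end{enumerate}
\end{lemma}
\begin{proof}
Both triples lie in $C_3$, so some automorphism $(x,\pi)$ takes $X$ to $Y$. Then $x=\pi(X)+Y$ is a nonzero codeword of weight at most 6. For the second statement, the codewords $x$ and $\sigma(x)$ are at distance at most 4.
\end{proof}

A word of weight 4 in an invariant linear code containing $C$ determines the size of $C$.

\begin{lemma}\label{four}
Let $C\subset H\subset E$, where $H$ is a linear code with minimum distance 4 and $R\leq\Sym(H)$. Then $\rho=4$, $C_4=H\setminus C$, $C_2=E\setminus H$, and
$$\frac{|H|}{|C|}=\frac{\binom n2}{|E:H|-1}.$$
\end{lemma}
\begin{proof}
A word of weight 4 in $H$ is not in $C$, so it belongs to $C_\rho$ by Lemma \ref{inter}. Its distance from $C$ is 4, since $C\subset H$. Thus $\rho=4$ and $E=C\cup C_2\cup C_4$. It remains to note that $|C_2|=\binom n2|C|$.
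\end{proof}

The last lemma produces short words in the kernel.

\begin{lemma}\label{line}
Let $q$ be even. If a $\PSL_2(q)$-invariant linear code on $\PG(1,q)$ has a nonzero word of even weight, then it has a word of weight 2.
\end{lemma}
\begin{proof}
We may assume that the word contains $\infty$. The sum of its images under the $q$ translations is $\one+e_\infty$. By transitivity the code also contains $\one+e_0$.
\end{proof}

\section{Affine, linear and symplectic groups of rotations}

In this section the second case of Proposition \ref{groups} holds. Thus the socle $N$ of $R$ lies in $S$, and Lemma \ref{normal} applies. Let $D$ be the linear span of $C$. The group $N$ is transitive and a block is neither 0 nor $\one$, so $K$ contains a nonzero word $x+\sigma(x)$, which has even weight.

\subsection{Affine groups}

Here we identify $F_2^n$ with the group algebra $F_2[N]$. Then $E$ is the augmentation ideal and $D$ is an $S$-invariant ideal. Lemma \ref{normal} says that
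\begin{equation}\label{ED}
ED\subset K.
\end{equation}

\begin{proposition}\label{aff}
If $R$ is affine, then $C$ is equivalent to the Nordstrom--Robinson code.
\end{proposition}
\begin{proof}
{\it Let $n=p^d$ be odd.} The group algebra is semisimple, so $ED=D\cap E$. By (\ref{ED}),
$$D\cap E\subset K\subset C\subset (D\cap E)\oplus\langle\one\rangle.$$
Hence $C$ is linear and $R=S$. Moreover, $C\cap E$ is an $S$-invariant ideal strictly between 0 and $E$. The ideals contained in $E$ correspond to the sets of nontrivial characters of $N$ that are closed under squaring. If $S$ were 2-transitive, it would be transitive on the nontrivial characters, and no such ideal would exist.

So $S$ is not 2-transitive. By \cite{Kan}, $n\equiv3\pmod4$ and $S$ consists of maps $z\mapsto a^2z^\tau+b$ of the field $F_n$, where $\tau$ is a field automorphism. The nontrivial characters, indexed by $F_n\setminus\{0\}$, form two orbits, namely the squares and the nonsquares. Therefore 2 is a square, so $n\equiv7\pmod8$, and $\dim(C\cap E)=(n-1)/2$. Since $\rho<n$, inequality (\ref{count}) gives
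$$2^{(n-1)/2}\leq dn^2(n-1)/2.$$
This leaves only $n=23$. Then $C$ is a quadratic residue code, that is, the Golay code or its even half. But the symmetry group of these codes is $M_{23}$, which is not affine.

{\it Let $n=2^d$, $d\geq4$.} The group algebra is local with radical $E$, and $H=E^2$ is the extended Hamming code. The $S$-module $E/E^2\cong N$ is irreducible. If $D\not\subset H$, then either $D$ contains a unit or $D+E^2=E$. In both cases $D\supset E$, in the second case by Nakayama's lemma. Then (\ref{ED}) gives $H\subset K$, which contradicts $\delta\geq5$.

So $C\subset H$. Lemma \ref{four}, with $|E:H|=n$, gives
$$|C_4|=(2^{d-1}-1)|C|.$$
This number divides $|\Aut(C)|=|C||S|$, so $2^{d-1}-1$ divides $|S|$.

Fix a triple of coordinates. One of its extensions to a 4-set lies in $H$. The other $n-4$ extensions lie in $C_2$, so each of them is contained in exactly one codeword of weight 6. Hence $\delta=6$ and 3 divides $n-4$, so $d$ is even. If $d=4$, then $C$ is the Nordstrom--Robinson code by \cite{GP2}.

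Suppose that $d\geq6$. By Zsigmondy's theorem there is a prime $\ell$ modulo which 2 has order $d-1$. It divides $|S|$, and $\ell>d$. A point stabilizer in $S$ is transitive on the nonzero vectors of $F_2^d$. By Hering's theorem \cite{Her}, it equals $\mathrm{GL}_d(2)$, or lies in $\Sp_d(2)$, or lies in $\mathrm{\Gamma L}_{d/b}(2^b)$ with $b>1$. The orders of the last two groups are prime to $\ell$. Thus $S=\mathrm{AGL}_d(2)$.

The six points of a block have zero sum, so no four of them have zero sum. Hence any five of them are affinely independent. An affine map can therefore fix four points of the block and move a fifth point out of it. This contradicts Lemma \ref{local}.
\end{proof}

\subsection{Linear groups}

\begin{proposition}\label{lin2}
The group $N$ is not $\PSL_2(q)$ acting on $\PG(1,q)$.
\end{proposition}
\begin{proof}
If $q$ is even, apply Lemma \ref{line} to $K$.

Let $q=p^f$ be odd. The $N$-invariant linear codes are $0$, $\langle\one\rangle$, $E$, $F_2^n$ and, when $q\equiv\pm1\pmod8$, the two extended quadratic residue codes. The latter lie in $E$ and have dimension $(q+1)/2$; see \cite{Mor}.

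Suppose that $K\subset\langle\one\rangle$. For a block $x$, the map $\sigma\mapsto x+\sigma(x)$ is then a nontrivial homomorphism from the simple group $N$ to $\langle\one\rangle$, which is impossible. So $K$ is an extended quadratic residue code. The group $N$ acts trivially on $D/K$ but not on $E/K$. Hence $C=D=K$.

The covering radius of a linear code is at most its codimension, so (\ref{count}) gives
$$2^{(q+1)/2}\leq\frac{q+3}{2}\,fq(q^2-1).$$
As $n\geq11$, we get $q\in\{17,23,25,31\}$. For the parameters of the codes with prime $q$ see \cite{MacS}.

For $q=17$ we have $\delta=6$, and there are 102 blocks. They cannot form a 3-design, because $102\cdot20/\binom{18}3$ is not an integer. For $q=23$ the code is the extended Golay code, and $R=M_{24}$. For $q=31$ we have $\delta=8$, so the blocks form a $4$-$(32,8,\lambda)$ design with $\lambda\leq7$. It has $3596\lambda/7$ blocks, and $29\lambda/5$ of them contain a given triple. These numbers cannot both be integers.

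Let $q=25$. Every triple lies in exactly one subline $\PG(1,5)$, and $N$ has two orbits on the sublines. Two sublines meeting only in $\infty$ differ by a translation. Hence sublines from different orbits meet in 0 or 2 points, and the spans of the two orbits are orthogonal. Neither span is self-orthogonal. It follows that they are the two quadratic residue codes, and that these are dual to each other. So the sublines in $C^\perp$ form exactly one of the orbits, say $\mathcal O$.

The number of members of $\mathcal O$ that meet a vector $X$ in an odd number of points is constant on each orbit of $\Aut(C)$. For a triple $X$ it equals
$$\sum_{B\in\mathcal O}\left(|B\cap X|-2\binom{|B\cap X|}2+4\binom{|B\cap X|}3\right).$$
By 2-homogeneity, the sums of the first two terms do not depend on $X$. The sum of the third term is 4 if the subline through $X$ is in $\mathcal O$, and 0 otherwise. But all triples lie in the single orbit $C_3$, a contradiction.
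\end{proof}

\begin{proposition}\label{lind}
If $N=\PSL_d(q)$ with $d\geq3$, then $q=4$. Moreover, either $C=\Her_d$, or $d=3$ and $C$ is equivalent to $L_1$, $L_2$ or $L_3$.
\end{proposition}
\begin{proof}
The group $R$ preserves collinearity, so $\delta\leq6$ by Lemma \ref{design}. We begin with the following claim.

\smallskip
$(*)$ {\it Let $x$ be a codeword, and suppose that a hyperplane of the projective span of $x$ misses at most three points of $x$. Then it misses exactly three points, and they are collinear.}
\smallskip

Extend the hyperplane to a hyperplane $\Pi$ of the whole space that does not contain $x$, and put $Y=x\setminus\Pi$. The elations with axis $\Pi$ lie in $S$. They act as the translations of the affine space outside $\Pi$, which has at least four points. If $|Y|\leq2$, they all preserve $Y$ by Lemma \ref{local}, which is absurd. If $|Y|=3$, the translation taking one point of $Y$ to another preserves $Y$ by the same lemma. Then $Y$ is an orbit of this translation, so it is collinear. This proves $(*)$.

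Suppose that $\delta=6$. By Lemma \ref{local}, some block is the disjoint union of a collinear triple and a noncollinear triple. A hyperplane of its span through the collinear triple violates $(*)$. Hence $\delta=5$.

Suppose that some block is not collinear. Applying $(*)$ to a hyperplane of its span through two of its points, we see that the other three points are collinear. A hyperplane of the span through these three points then violates $(*)$. So every block $x$ lies in a line $\ell$.

The stabilizer of $\ell$ in $N$ induces on $\ell$ the sharply 3-transitive group $\PGL_2(q)$. Two blocks with three common points coincide. So the stabilizer of $x$ in $\PGL_2(q)$ is sharply 3-transitive on $x$, and it is $A_5$. Its subgroup $A_4$ fixes a point, and hence embeds in $\mathrm{AGL}_1(q)$. This forces $q$ to be even.

If $x\neq\ell$, then $K$ contains a nonzero word $x+\sigma(x)$ supported in $\ell$. This contradicts Lemma \ref{line}, applied to the words of $K$ supported in $\ell$. Thus $q=4$ and the blocks are the lines. By Lemma \ref{normal}, the sum of any two lines is in $K$.

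Next we show that $C\subset\Her_d$. Otherwise, by Lemma \ref{herm}, some $x\in C$ has an odd number of points outside a hyperplane $\Pi$. Take a point $p\in\Pi$, and let $U$ be the group of the four elations with axis $\Pi$ and center $p$. Then
$$z=\sum_{\sigma\in U}\sigma(x)=\sum_{\sigma\in U}(x+\sigma(x))\in K.$$
A point of $x$ in $\Pi$ contributes nothing to $z$. A point $y$ of $x$ outside $\Pi$ contributes the line $py$ without $p$. So $z$ is the sum of $e_p$ and an odd number of lines. It follows that $K$ contains $e_p+\ell$ for a line $\ell$ through $p$. This word has weight 4, a contradiction.

Finally, suppose that $C\neq\Her_d$. The code $\Her_d$ is invariant under $R\leq\mathrm{P\Gamma L}_d(4)$. By Lemmas \ref{herm} and \ref{inter}, $\Her_d=C\cup C_\rho$ and $\rho\geq2d$. If $w\in\Her_d$ has weight less than $2d$ and $x\in C$, then $x+w$ lies in $\Her_d\setminus C_\rho=C$. So all such words $w$ belong to $K$. For $d\geq4$ they span $\Her_d$ by Lemma \ref{herm}, which is impossible. For $d=3$ they include the lines, so $C$ is a union of one, two or three cosets of $L$.
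\end{proof}

\subsection{Symplectic groups}

\begin{proposition}\label{symp}
The group $N$ is not $\Sp_{2d}(2)$, $d\geq3$.
\end{proposition}
\begin{proof}
In this case $R=N=S$, so $C$ is linear. The coordinates are the quadratic forms $Q$ of one type on $W=F_2^{2d}$ with polarization $\langle\ ,\ \rangle$. Their number is $n=2^{d-1}(2^d+\varepsilon)$, where $\varepsilon=\pm1$. Put
$$H=\Big\{x\in E:\ \sum_{Q\in x}Q=0\Big\}.$$
The sum of an even number of the forms is a linear functional on $W$. Every functional arises in this way, because $N$ is transitive on the nonzero ones. So $|E:H|=2^{2d}$. The code $H$ is $R$-invariant and has no words of weight 2. Since $\binom n2>2^{2d}$, two pairs of forms have equal sums, so $H$ has minimum distance 4.

We claim that $C\subset H$. For a nonzero $a\in W$, let $f_a$ be the set of coordinates $Q$ with $Q(a)=1$. Choose $b$ with $\langle a,b\rangle=1$, and let $W_0$ be the orthogonal complement of the span of $a$ and $b$. Consider the maps
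$$a\mapsto a,\qquad b\mapsto b+u+ca,\qquad w\mapsto w+\langle w,u\rangle a\quad(w\in W_0),$$
where $u\in W_0$ and $c\in F_2$. They form an elementary abelian subgroup of $N$. Let $P$ be a complement in it to the subgroup defined by $u=0$.

A form in $f_a$ is determined by its restriction to $W_0$, since the type then fixes its value at $b$. This restriction is arbitrary, and the map above adds $\langle\cdot,u\rangle$ to it. So $P$ is regular on $f_a$. For a form outside $f_a$ only the value at $b$ can change, so all other orbits of $P$ have length at most 2.

Take distinct nonidentity elements $\sigma,\tau\in P$, and put $\theta=(1+\sigma)(1+\tau)$. For $Q\in f_a$ the vector $\theta e_Q$ has weight 4, so it is not in $C$. Hence it has inner product 1 with some $f\in C^\perp$. Then $\theta f$ is a nonzero word of $C^\perp$. It is supported in $f_a$, because $\theta$ annihilates the orbits of length at most 2. The $P$-module generated by $\theta f$ contains a nonzero fixed vector, and this vector can only be $f_a$.

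Thus $f_a\in C^\perp$ for all $a\neq0$. If $\langle a,b\rangle=1$, then $\one=f_a+f_b+f_{a+b}$ is in $C^\perp$ as well. This proves the claim.

Since $n-1=(2^d-\varepsilon)(2^{d-1}+\varepsilon)$, Lemma \ref{four} now gives
$$|H:C|=\binom n2\Big/(2^{2d}-1)=2^{d-2}(2^{d-1}+\varepsilon).$$
This is not a power of 2, although $C$ is linear.
\end{proof}

\section{Classification of completely transitive codes}

\begin{theorem}\label{main}
A binary code with minimum distance at least 5 is completely transitive if and only if it is equivalent to a repetition code or to a code from Table \ref{tab}.
\end{theorem}
\begin{proof}
The listed codes are completely transitive, as noted in Section 2. Conversely, let $C$ be completely transitive. If $\delta=n$, it is a repetition code. Otherwise, by Lemma \ref{design}, $n\geq11$ and both $S$ and $R$ are 2-homogeneous.

If $R$ is not affine, linear or symplectic, we use Proposition \ref{BH}. If it is, Proposition \ref{groups} leaves two cases. The first is settled by Proposition \ref{small}, and the second by Propositions \ref{aff}--\ref{symp}.
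\end{proof}

\begin{corollary}
Let $C$ be a binary completely transitive code that is not a repetition code. Then $\delta\leq8$. If $\delta\geq6$, then $n\leq24$. If $\delta\geq5$ and $C$ is nonlinear, then $C$ is equivalent to one of five codes, of lengths 11, 12, 15, 16 and 21.
\end{corollary}

For perfect codes the group $S$ is only known to be transitive on the coordinates. The comparison of $R$ with $S$ is still sufficient, because their index is a power of 2.

\begin{theorem}\label{perfect}
Every completely transitive binary perfect code is linear.
\end{theorem}
\begin{proof}
Let $C$ be a nonlinear completely transitive perfect code of length $n=2^r-1$. Then $r\geq4$. Put $T=C/K$. By (\ref{count}), $|T|=|R:S|$ is a power of 2. The group $S$ is transitive on the coordinates, since 0 is the only codeword nearest to a unit vector.

For a subgroup or an element $A$ of $S$, let $V^A$ be its fixed subspace in $V$. Let $t(A)$ be the number of its fixed points in $T$, and $n(A)$ the number of its fixed coordinates. Every element of $V$ is uniquely of the form $y$ or $y+e_i$ with $y\in T$. Therefore
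\begin{equation}\label{fix}
|V^A|=t(A)\,(n(A)+1).
\end{equation}
In particular, $t(A)$ and $n(A)+1$ are powers of 2. We also use the following arithmetic fact. If $0<s<r$, then $\gcd(2^s-1,n)=2^{\gcd(r,s)}-1\leq2^{r/2}-1$. Hence
\begin{equation}\label{gcd}
\text{if $m\geq1$ and $n$ divides $m(2^s-1)$, then } m>2^{r/2}.
\end{equation}

1. {\it A minimal normal subgroup.} The span of $C$ is invariant under $\Aut(C)$ and larger than $C$. As there are only two orbits, it is $F_2^n$. Since $K$ has no words of weight 2, Lemma \ref{normal} shows that $S$ contains no nontrivial normal subgroup of $R$. In other words, $R$ is faithful on $T$.

Let $N$ be a minimal normal subgroup of $R$. Its orbits on $T$ have length a power of 2, and its orbits on the coordinates have odd length. Both actions are faithful, so $N$ is not abelian. Thus $N=G_1\times\cdots\times G_k$, where the factors are nonabelian simple groups permuted transitively by $R$. The orbits of $G=G_1$ also have length a power of 2 on $T$, and odd length on the coordinates.

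By Guralnick's theorem on subgroups of prime power index \cite{Gur}, $G$ is $A_{2^j}$, or $\PSL_2(p)$ with a prime $p=2^j-1$, where $j\geq3$. Moreover, each nontrivial orbit of $G$ on $T$ carries the natural action of degree $2^j$. In particular, $G\cap S$ contains a point stabilizer of this action. If $G$ is alternating, a 3-cycle $g\in G\cap S$ satisfies $\frac58|T|\leq t(g)<|T|$, contrary to (\ref{fix}). So $G=\PSL_2(p)$.

Let $B\leq G\cap S$ be a Borel subgroup, of order $p(p-1)/2$. Take $g,h\in B$ of orders $p$ and 3. The element $h$ exists because $j$ is odd. On each nontrivial orbit of $G$ in $T$, both $g$ and $B$ fix one point and $h$ fixes two. So
\begin{equation}\label{tfix}
t(B)=t(g)<|T|,\qquad t(h)\leq2t(g).
\end{equation}

2. {\it The action on the coordinates.} By Dickson's list of subgroups, a proper subgroup of odd index in $G$ is a Sylow 2-subgroup, or else $p=7$ and the subgroup is $S_4$. Hence $g$ fixes only the coordinates fixed by $G$. The element $h$ fixes these, together with one coordinate in each $G$-orbit of length 7.

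All subgroups of odd index in $G$ are self-normalizing. So the stabilizer of a coordinate in $N$ is the product of its intersections with the factors. Let $c$ be the number of factors acting nontrivially on an $N$-orbit, which is the same for all orbits. Then $p^c$ divides $n$, and double counting gives
$$k\,n(g)=(k-c)\,n.$$
By (\ref{fix}), $n(g)=2^s-1$ with $s<r$. Thus $n(g)<n/2$ and $c>k/2$. If $s>0$, then (\ref{gcd}) gives $k>2^{r/2}>7^{c/2}>7^{k/4}$, which is false for every $k$. Therefore $n(g)=0$, $c=k$, and $p^k$ divides $n$.

3. {\it The contradiction.} By (\ref{fix}) and (\ref{tfix}), we have $|V^g|=|V^B|=t(g)$. So $h$ fixes $V^g$ pointwise. Write $V=V^g\oplus[V,g]$. Since $|V|=2^r|T|$, the second summand has dimension greater than $r$. Over the algebraic closure, $h$ permutes the nontrivial eigenspaces of $g$ in cycles of length 3. So the fixed space of $h$ in $[V,g]$ has one third of its dimension. Consequently
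$$2^{r/3}\,t(g)<|V^h|\leq2\,t(g)\,(n(h)+1).$$
As $r\geq4$, this implies $n(h)>0$, and hence $p=7$.

Let $a$ be the number of factors whose orbits within a given $N$-orbit have length 7. Double counting gives $7k\,n(h)=an$, so $7k>2^{r/2}$ by (\ref{fix}) and (\ref{gcd}). On the other hand, $7^k$ divides $2^r-1$, so $3\cdot7^{k-1}$ divides $r$. These conditions force $k=1$ and $r=3$, which contradicts $r\geq4$.
\end{proof}

Informally, the two theorems have the same explanation. A transitive code is nonlinear exactly when it has rotations that are not symmetries. A normal subgroup of rotations consisting of symmetries, however, cannot move any coset of the kernel inside the code. Complete transitivity leaves so few orbits that these two facts can be reconciled only at small lengths. Codes over larger alphabets, and nonperfect binary codes with $\delta\leq4$, are not covered by our results.

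\begin{thebibliography}{99}

\bibitem{AK} E. F. Assmus, J. D. Key, Designs and Their Codes, Cambridge University Press, 1992.

\bibitem{BH} R. F. Bailey, D. R. Hawtin, On the classification of binary completely transitive codes with almost-simple top-group, European J. Combin. 107 (2023) 103604.

\bibitem{BMRS} J. Borges, I. Yu. Mogilnykh, J. Rif\`a, F. I. Solov'eva, Structural properties of binary propelinear codes, Adv. Math. Commun. 6 (2012) 329--346.

\bibitem{BRZ} J. Borges, J. Rif\`a, V. A. Zinoviev, Nonexistence of completely transitive codes with error-correcting capability $e>3$, IEEE Trans. Inform. Theory 47 (2001) 1619--1621.

\bibitem{BCN} A. E. Brouwer, A. M. Cohen, A. Neumaier, Distance-Regular Graphs, Springer, 1989.

\bibitem{Cam} P. J. Cameron, Permutation Groups, Cambridge University Press, 1999.

\bibitem{GP1} N. I. Gillespie, C. E. Praeger, Uniqueness of certain completely regular Hadamard codes, J. Combin. Theory Ser. A 120 (2013) 1394--1400.

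\bibitem{GP2} N. I. Gillespie, C. E. Praeger, New characterisations of the Nordstrom--Robinson codes, Bull. London Math. Soc. 49 (2017) 320--330.

\bibitem{GiP} M. Giudici, C. E. Praeger, Completely transitive codes in Hamming graphs, European J. Combin. 20 (1999) 647--662.

\bibitem{Gur} R. M. Guralnick, Subgroups of prime power index in a simple group, J. Algebra 81 (1983) 304--311.

\bibitem{HP1} D. R. Hawtin, C. E. Praeger, Minimal binary 2-neighbour-transitive codes, J. Combin. Theory Ser. A 171 (2020) 105173.

\bibitem{HP2} D. R. Hawtin, C. E. Praeger, Group actions on codes in graphs, arXiv:2407.09803.

\bibitem{Her} C. Hering, Transitive linear groups and linear groups which contain irreducible subgroups of prime order, II, J. Algebra 93 (1985) 151--164.

\bibitem{Kan} W. M. Kantor, $k$-homogeneous groups, Math. Z. 124 (1972) 261--265.

\bibitem{LPS} M. W. Liebeck, C. E. Praeger, J. Saxl, A classification of the maximal subgroups of the finite alternating and symmetric groups, J. Algebra 111 (1987) 365--383.

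\bibitem{MacS} F. J. MacWilliams, N. J. A. Sloane, The Theory of Error-Correcting Codes, North-Holland, 1977.

\bibitem{MS} I. Yu. Mogilnykh, F. I. Solov'eva, Transitive nonpropelinear perfect codes, Discrete Math. 338 (2015) 174--182; arXiv:1411.2692.

\bibitem{MS2} I. Yu. Mogilnykh, F. I. Solov'eva, Coordinate transitivity of extended perfect codes and their SQS, arXiv:2009.08191.

\bibitem{Mor} B. Mortimer, The modular permutation representations of the known doubly transitive groups, Proc. London Math. Soc. (3) 41 (1980) 1--20.

\bibitem{Pra} C. E. Praeger, The inclusion problem for finite primitive permutation groups, Proc. London Math. Soc. (3) 60 (1990) 68--88.

\bibitem{Sole} P. Sol\'e, Completely regular codes and completely transitive codes, Discrete Math. 81 (1990) 193--201.

\end{thebibliography}

\end{document}
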